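\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{assumptions}{Assumptions}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\Cv}{\mathscr{C}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\I}{\mathscr{I}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\N}{\mathscr{N}}
\newcommand{\Q}{\mathscr{Q}}
\newcommand{\R}{\mathscr{R}}
\newcommand{\Sc}{\mathscr{S}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cum}{cum}

\title{A Short Proof of the Convergence Rate for\\ Functional Time Series Regression}
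\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The filter linking two functional time series can be estimated by Tikhonov regularisation in the frequency domain. Pham and Panaretos gave a mean square rate for this estimator under fourth order cumulant conditions. We derive that rate from one resolvent identity and one elementary moment lemma, and dispense with two of the original assumptions. For non-negative smoothing kernels, no exceptional event needs to be removed. The argument also shows that the original statement requires two provisos. One reflects the saturation of Tikhonov regularisation, and the other concerns kernels that take negative values. We prove that both are sharp, so that the theorem is obtained for every choice of exponents for which it is true.
\end{abstract}

\tableofcontents

\section{Introduction}

Regression on a functional covariate is an ill-posed problem, since its normal equations call for the inverse of a nuclear operator. For independent data, \citet{HH07} identified the minimax rate $T^{-(2\beta-1)/(\alpha+2\beta)}$, where $T$ is the sample size, $\alpha$ describes the decay of the covariance eigenvalues, and $\beta$ the smoothness of the slope. When response and covariate are stationary time series, the slope is replaced by a sequence of operators,
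\[
Y_t=\sum_s\B_{t-s}X_s+\epsilon_t,
\]
and a spectral density operator must be inverted at each frequency. \citet{HKK15} proved consistency for spectral truncation. \citet{PP18} introduced the Fourier--Tikhonov estimator, and their Theorem~1 asserts that, on events of probability tending to one, its mean square error attains the rate above divided by the smoothing bandwidth.\footnote{All references to statements in that paper are to its arXiv version.} Related methodology for sparsely observed curves was later developed by \citet{RP20}, but we know of no other proof of the theorem.

The original proof expands both the cross-spectral estimator and the regularised inverse, including their interaction. It then computes the covariance kernels of the resulting terms, Taylor expands them in the frequency, and bounds each piece in an eigenbasis, with the support of thirteen auxiliary results.

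Our purpose is to avoid these expansions. We subtract the population Tikhonov fit from the response \emph{in the time domain}. Apart from the noise, what remains is a filtered version of $X$ with small spectral density at the frequency under study. A single variance bound for filtered series then accounts for the edge effects, the variation of the filter across the smoothing window, and the error in the estimated spectral density. The noise is treated by conditioning on $X$.

The ingredients have precedents. Writing the error as a centred residual times one empirical resolvent goes back to \citet{SZ07}, and measuring perturbations relative to the regularised operator to \citet{CDV07}. Conditioning on the design is standard in ridge regression; see \citet{MR22}. Our moment lemma is a version of the calculations of \citet{Bri01} and \citet{PT13}, carried out with inner products instead of kernels, as in \citet{KSH23}. What we add is their combination through the residual series.

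The theorem cannot be proved exactly as printed, because it is false on part of its range. First, the proof of Lemma~4(A) of \citet{PP18} uses $\beta<\alpha+1/2$, which is not assumed. For large $\beta$ the Tikhonov bias saturates, a familiar effect that appears in the i.i.d.\ rates of \citet{CP16}. Second, the event constructed in their Proposition~8 depends on the frequency, whereas the theorem needs one event for all frequencies. This matters for higher order kernels, which do not preserve positivity \citep[see][]{ZP18}. We prove the frequency-wise bound for all kernels, and determine exactly which exponents each of the two difficulties excludes.

Sections~\ref{sec:notation}--\ref{sec:method} introduce the notation, the model and the estimator. The result is stated in Section~\ref{sec:rate} and proved in Section~\ref{sec:proof}, using Lemma~\ref{lem:moments} of the Appendix. The rest of the Appendix serves only to settle the two difficulties just described.

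\section{Definitions and Notation}\label{sec:notation}

The data are real functions, viewed as elements of $L^2([0,1],\mathbb C)$. The inner product is linear in its first argument, and $(f\otimes g)u=\langle u,g\rangle f$. The operator, Hilbert--Schmidt and nuclear norms are $\|\cdot\|_\infty$, $\|\cdot\|_2$ and $\|\cdot\|_1$. We write $\I$ for the identity and $\preceq$ for the usual order on self-adjoint operators. For a random element $Z$ of a Hilbert space, $\var(Z)=\E\|Z-\E Z\|^2$; for operators, this refers to $\|\cdot\|_2$. Distances between frequencies are taken modulo $2\pi$. Constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$ depend neither on $T$ nor on the frequency.

\section{Functional Time Series Regression}\label{sec:model}

Let $\{X_t\}$ be a strictly stationary series in $L^2[0,1]$, let $\{\B_t\}$ be Hilbert--Schmidt operators, and suppose that
\begin{equation}\label{model}
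Y_t=\sum_s\B_{t-s}X_s+\epsilon_t,\qquad t\in\mathbb Z.
\end{equation}

\begin{assumptions}[Moments]\label{ass:A}
The series $\{X_t\}$ and $\{\epsilon_t\}$ are centred, square integrable and independent of each other, and the $\epsilon_t$ are i.i.d. With $\R_t=\E[X_t\otimes X_0]$, both $\sum_t\|\R_t\|_1$ and $\sum_t\|\B_t\|_2$ are finite.
\end{assumptions}

The spectral density operator of $X$ and the transfer function of the filter are
\[
\F_\omega=\frac1{2\pi}\sum_te^{-\ii t\omega}\R_t=\sum_{j\ge1}\lambda_j^\omega\,\varphi_j^\omega\otimes\varphi_j^\omega,
\qquad
\Q_\omega=\sum_te^{-\ii t\omega}\B_t .
\]
More generally, put $\R^{UV}_t=\E[U_t\otimes V_0]$ and $\F_\omega^{UV}=(2\pi)^{-1}\sum_te^{-\ii t\omega}\R_t^{UV}$.

\section{Methodology for Estimation}\label{sec:method}

We observe $(X_t,Y_t)$ for $0\le t<T$. Let $W$ be a real function of bounded variation, supported in $[-1,1]$, with $\int W=1$, and let $B_T$ be a bandwidth. For $\nu_s=2\pi s/T$, set
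\[
\wt U_s=\frac1{\sqrt{2\pi T}}\sum_{t=0}^{T-1}U_te^{-\ii\nu_st},\qquad
w_s(\omega)=\frac{2\pi}{TB_T}\sum_{k\in\mathbb Z}W\Big(\frac{\omega-\nu_s+2\pi k}{B_T}\Big).
\]
The smoothed cross-periodogram is $\wh\F_\omega^{UV}=\sum_{s=0}^{T-1}w_s(\omega)\,\wt U_s\otimes\wt V_s$, and we abbreviate $\wh\F^{XX}_\omega$ to $\wh\F_\omega$. The Fourier--Tikhonov estimator with parameter $\zeta_T>0$ is
\[
\wh\Q_\omega=\wh\F^{YX}_\omega\big(\wh\F_\omega+\zeta_T\I\big)^{-1},\qquad
\wh\B_t=\frac1{2\pi}\int_{-\pi}^{\pi}\wh\Q_\omega e^{\ii t\omega}\,d\omega .
\]
By Parseval's identity, its loss is
\begin{equation}\label{loss}
L_T=\sum_t\|\wh\B_t-\B_t\|_2^2=\frac1{2\pi}\int_{-\pi}^{\pi}\|\wh\Q_\omega-\Q_\omega\|_2^2\,d\omega .
\end{equation}
We put $L_T=\infty$ when $\wh\Q$ does not define a square integrable function.

\citet{PP18} take $W$ to be non-negative when defining the estimator, but allow negative values in their Appendix. We shall cover both cases.

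\section{Rate of Convergence}\label{sec:rate}

The following conditions carry the labels that they have in \citet{PP18}.

\begin{assumptions}[Ill-Posedness and Weak Dependence]\label{ass:B}
For some integer $p\ge1$:
\begin{itemize}
\item[(B1)] $\lambda_j^\omega\asymp j^{-\alpha}$, and $\Q_\omega=\sum_{i,j}b^\omega_{ij}\,\varphi_i^\omega\otimes\varphi_j^\omega$ with $\sum_i|b_{ij}^\omega|\lesssim j^{-\beta}$, where $1<\alpha<\beta+1/2$.
\item[(B4)] $\sum_t|t|^{p+5}\big(\|\R_t\|_1+\|\B_t\|_1\big)<\infty$.
\item[(B5)] $W$ is even, $\int x^jW(x)\,dx=0$ for $1\le j<p$, and $B_T^{p+1}<T^{-1}$.
\item[(B6)] $\E\|X_0\|^4<\infty$ and $\sum_{t_1,t_2,t_3}\|\cum(X_{t_1},X_{t_2},X_{t_3},X_0)\|_1<\infty$, each cumulant kernel being regarded as an operator on $L^2([0,1]^2)$.
\end{itemize}
\end{assumptions}

We do not need their conditions (B2), that the eigenfunctions be closed under conjugation, and (B3), that the kernels of $\R_t$ and $\B_t$ be continuous and decay uniformly. Define
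\[
r_T=\frac1{B_T}\,T^{-(2\beta-1)/(\alpha+2\beta)},\qquad
G_{\omega,T}=\big\{\wh\F_\omega\succeq-\tfrac12\zeta_T\I\big\},\qquad
G_T=\bigcap_\omega G_{\omega,T}.
\]
The intersection is measurable, since the weight vectors $(w_s(\omega))_s$ have a countable dense subset.

\begin{theorem}[Rate of Convergence]\label{thm}
Let Assumptions~\ref{ass:A} and~\ref{ass:B} hold, with $\zeta_T=T^{-\alpha/(\alpha+2\beta)}$ and $B_T=T^{-\gamma}$, where
\begin{equation}\label{range}
\frac{\alpha-1}{\alpha+2\beta}<\gamma<\frac{2\beta-\alpha}{\alpha+2\beta}.
\end{equation}
\begin{itemize}
\item[(A)] Uniformly in $\omega$, we have $\Prob[G_{\omega,T}^c]=O(r_T)$ and $\E[\|\wh\Q_\omega-\Q_\omega\|_2^2\,;G_{\omega,T}]=O(r_T+\zeta_T^2)$. Consequently,
\[
\E\Big[\sum_t\|\wh\B_t-\B_t\|_2^2\,;\,G_T\Big]=O(r_T+\zeta_T^2).
\]
The right hand side is $O(r_T)$ whenever
\begin{equation}\label{sat}
\gamma\ge\frac{2\beta-2\alpha-1}{\alpha+2\beta}.
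\end{equation}
\item[(B)] If $W\ge0$, then $G_T$ is the sure event. For arbitrary $W$, we have $\Prob[G_T]\to1$ whenever
\begin{equation}\label{pos}
\gamma<\frac12-\frac1{\alpha+2\beta}.
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
Condition \eqref{sat} follows from \eqref{range} when $\beta\le3\alpha/2$. This includes the whole range $\beta<\alpha+1/2$ in which the original bias calculation applies.
\end{remark}

\begin{remark}
If $\wh\Q_\omega$ is replaced by zero off the observable event $G_{\omega,T}$, part (A) gives the unconditional bound $\E L_T=O(r_T+\zeta_T^2)$ for every kernel, without \eqref{pos}.
\end{remark}

The assertion of \citet{PP18} is that $\E[L_T;G_T']=O(r_T)$ for some events with $\Prob[G_T']\to1$. Theorem~\ref{thm} yields this under \eqref{sat}, together with \eqref{pos} if $W$ changes sign. Neither proviso can be relaxed, however the events are chosen.

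\begin{proposition}[Sharpness]\label{prop}
Consider the setting of Theorem~\ref{thm}.
\begin{itemize}
\item[(A)] If \eqref{sat} fails and the filter is not zero, then $L_T/r_T\to\infty$ in probability.
\item[(B)] If \eqref{pos} fails, and $W$ is Lipschitz and takes a negative value, then $\limsup_T\Prob[L_T=\infty]>0$ for some model satisfying all the assumptions, including (B2) and (B3).
\end{itemize}
\end{proposition}

For an instance of (A), let $\{e_j\}$ be the cosine basis, and let the $X_t$ be i.i.d.\ Gaussian with covariance $\sum_jj^{-2}e_j\otimes e_j$. Let $\B_0=e_1\otimes e_1$ be the only non-zero coefficient, and take the Epanechnikov kernel with $\alpha=2$, $\beta=9$, $\gamma=2/5$. Then $r_T=T^{-9/20}$, whereas the loss has order $T^{-1/5}$.

\section{Proof of Theorem~\ref{thm}}\label{sec:proof}

Write $B=B_T$ and $\zeta=\zeta_T$, and put
\[
n=TB,\qquad J=T^{1/(\alpha+2\beta)},\qquad\theta=J\zeta=J^{1-\alpha}.
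\]
Then $r_T=J^{1-2\beta}/B=\theta/(n\zeta^2)$. The two inequalities in \eqref{range} give $B\le\theta$ and $n\zeta^2\ge1$, so that $1/n\le r_T\le\theta\to0$. Splitting the sum at $J$, we also have
\begin{equation}\label{eff}
\sum_j\min(\lambda_j^\omega,\zeta)\lesssim\theta .
\end{equation}
The weights $w_s$ are $O(1/n)$, and vanish except at the $O(n)$ indices with $|\nu_s-\omega|\le B$.

Call $U_t=\sum_u\A_uX_{t-u}$ a \emph{filtered series} if $\sum_u(1+|u|)^p\|\A_u\|_\infty\lesssim1$. The $\A_u$ are deterministic, but may be complex and may depend on $T$ and $\omega$. If $\A(\omega)=\sum_ue^{-\ii u\omega}\A_u$ is the transfer function, then
\[
\F_\omega^{UX}=\A(\omega)\F_\omega,\qquad\tr\F_\omega^{UU}=\|\A(\omega)\F_\omega^{1/2}\|_2^2 .
\]
Adding the variance and squared bias given by Lemma~\ref{lem:moments} shows that, for any filtered series,
\begin{equation}\label{key}
\tr\F_\omega^{UU}\lesssim\theta\quad\Longrightarrow\quad
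\E\|\wh\F^{UX}_\omega-\F_\omega^{UX}\|_2^2\lesssim\frac{\theta+B}{n}+\frac1{n^2}\lesssim\zeta^2r_T .
\end{equation}

Now fix $\omega$ and drop it from the operators. Let
\[
\K=(\F+\zeta\I)^{-1},\qquad\wh\K=(\wh\F+\zeta\I)^{-1},\qquad\wt\Q=\Q\F\K=\Q-\zeta\Q\K .
\]
By \eqref{eff}, $\|\zeta\K\F^{1/2}\|_2^2\lesssim\theta$. The hypothesis of \eqref{key} is therefore satisfied by both of the filtered series
\[
U_t=Y_t-\epsilon_t-\wt\Q X_t\qquad\text{and}\qquad V_t=\zeta\K X_t,
\]
whose transfer functions at $\omega$ are $\zeta\Q\K$ and $\zeta\K$. By linearity, $\wh\F^{YX}=\wt\Q\wh\F+\wh\F^{UX}+\wh\F^{\epsilon X}$. Since $\wh\F\wh\K=\I-\zeta\wh\K$ and $\zeta\wt\Q=\F^{UX}$, multiplication by $\wh\K$ gives, on $G_{\omega,T}$,
\begin{equation}\label{identity}
\wh\Q-\Q=-\zeta\Q\K+\big(\wh\F^{UX}-\F^{UX}\big)\wh\K+\wh\F^{\epsilon X}\wh\K=:\Sc_1+\Sc_2+\Sc_3 .
\end{equation}

\subsection*{Bounding $\Sc_1$}
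By (B1), $\|\Q\varphi_j\|\lesssim j^{-\beta}$. Hence
\[
\|\Sc_1\|_2^2\lesssim\zeta^2\sum_{j\le J}j^{2\alpha-2\beta}+\sum_{j>J}j^{-2\beta}
\lesssim\zeta^2+J^{1-2\beta}\log T\lesssim\zeta^2+r_T .
\]

\subsection*{Bounding $\Sc_2$}
On $G_{\omega,T}$ we have $\|\wh\K\|_\infty\le2/\zeta$, so \eqref{key} gives $\E[\|\Sc_2\|_2^2\,;G_{\omega,T}]\lesssim r_T$.

\subsection*{Bounding $\Sc_3$}
Let $\Delta=\wh\F-\F$ and $D=\{\|\K\Delta\|_\infty>1/2\}$. Applied to $V$, \eqref{key} reads $\E\|\K\Delta\|_2^2\lesssim r_T$, so that $\Prob[D]\lesssim r_T$. Off $D$, the identity $\wh\K=\K-\K\Delta\wh\K$ implies $\|\wh\K x\|\le2\|\K x\|$ for all $x$.

We have $\Sc_3=\sum_sw_s\,\wt\epsilon_s\otimes\wh\K\wt X_s$ and $\E\langle\wt\epsilon_s,\wt\epsilon_k\rangle=\delta_{sk}\E\|\epsilon_0\|^2/(2\pi)$. Thus, on $G_{\omega,T}$,
\[
\E\big[\|\Sc_3\|_2^2\,\big|\,X\big]\lesssim\sum_sw_s^2\|\wh\K\wt X_s\|^2
\le\frac4{\zeta^2}\sum_sw_s^2\|\wt V_s\|^2+\frac{4}{n\zeta^2}\,H\,1_D,
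\qquad H=n\sum_sw_s^2\|\wt X_s\|^2 .
\]
By Lemma~\ref{lem:moments}(A), the first term has mean $O(\theta/(n\zeta^2))=O(r_T)$. Parts (A) and (C) of the lemma give $\E H\lesssim1$ and $\var(H)\lesssim1/n$. As $H\le\E H+1+(H-\E H)^2$, we obtain
\[
\E[H1_D]\le(\E H+1)\Prob[D]+\var(H)\lesssim r_T .
\]
Since $n\zeta^2\ge1$, it follows that $\E[\|\Sc_3\|_2^2\,;G_{\omega,T}]\lesssim r_T$.

\subsection*{Conclusion}
If $G_{\omega,T}$ fails, then $\wh\F x=-\mu x$ for a unit vector $x$ and some $\mu>\zeta/2$. In that case
\[
\|\K\Delta x\|=\|\K(\F+\mu\I)x\|\ge\min(1,\mu/\zeta)>1/2 .
\]
Hence $\Prob[G_{\omega,T}^c]\le\Prob[D]\lesssim r_T$. The other claims in (A) follow from the three bounds above and \eqref{loss}, because \eqref{sat} is equivalent to $\zeta^2\le r_T$. If $W\ge0$, then $\wh\F_\omega\succeq0$ for every $\omega$, so $G_T$ is sure. The remaining claim in (B) is Lemma~\ref{lem:uniform}.\qed

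\section{Appendix}

We keep the notation $B,\zeta,n,J,\theta$ of Section~\ref{sec:proof}.

\subsection{Moments of Filtered Series}

\begin{lemma}\label{lem:moments}
Let $U$ and $V$ be any filtered series.
\begin{itemize}
\item[(A)] If $|\nu_s-\omega|\le2B$, then $\E\|\wt U_s\|^2=\tr\F_\omega^{UU}+O(B)$.
\item[(B)] $\|\E\wh\F_\omega^{UV}-\F_\omega^{UV}\|_1\lesssim1/n$.
\item[(C)] If the real numbers $c_0,\dots,c_{T-1}$ vanish unless $|\nu_s-\omega|\le2B$, then
\[
\var\Big(\sum_sc_s\wt U_s\otimes\wt V_s\Big)\lesssim\big(\tr\F_\omega^{UU}\tr\F_\omega^{VV}+B\big)\sum_sc_s^2,
\qquad
\var\Big(\sum_sc_s\|\wt X_s\|^2\Big)\lesssim\sum_sc_s^2 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
The sequence $\R^{UV}$ is a convolution of $\R$ with two filters, so (B4) gives $\sum_h(1+|h|)^p\|\R_h^{UV}\|_1\lesssim1$. In particular, $\F^{UV}_\omega$ is bounded and Lipschitz in nuclear norm. Moreover,
\begin{equation}\label{cov}
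\E[\wt U_s\otimes\wt V_k]=\frac1{2\pi}\sum_he^{-\ii h\nu_s}\R_h^{UV}\,\frac1T\sum_{t:\,0\le t,\,t+h<T}e^{\ii(\nu_k-\nu_s)t}
=\delta_{sk}\F_{\nu_s}^{UV}+O(1/T)
\end{equation}
in nuclear norm, because the inner sum omits at most $|h|$ terms from a complete sum equal to $T\delta_{sk}$. Taking traces proves (A).

(B) The quantity $\sum_sw_se^{\ii h(\omega-\nu_s)}$ is a Riemann sum of mesh $2\pi/n$ for $\int W(x)e^{\ii hBx}dx$. The integrand has total variation $O(1+|h|)$. By (B5), the integral is $1+O(|hB|^p)$, and $B^p<1/n$. The sum is therefore $1+O((1+|h|)^p/n)$. Multiplying by $e^{-\ii h\omega}\R_h^{UV}/(2\pi)$ and summing over $h$ gives $\sum_sw_s\F_{\nu_s}^{UV}=\F_\omega^{UV}+O(1/n)$. Now apply \eqref{cov}.

(C) Let $a,b,c,d$ be discrete Fourier transforms of filtered series, and put $\Cv_{ab}=\E[a\otimes b]$. Summing the definition of the fourth cumulant over coordinates in a real orthonormal basis gives
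\begin{equation}\label{four}
\E[\langle a,b\rangle\langle c,d\rangle]=\tr\Cv_{ab}\tr\Cv_{cd}+\tr(\Cv_{ad}\Cv_{cb})+\tr(\Cv_{a\bar c}\Cv_{\bar db})+\kappa(a,b,c,d),
\end{equation}
where $\kappa(a,b,c,d)=\sum_{i,j}\cum(a_i,\bar b_i,c_j,\bar d_j)$.

For bounded operators $\A_1,\dots,\A_4$, the number $\kappa(\A_1X_{t_1},\dots,\A_4X_{t_4})$ is the trace of $\cum(X_{t_1},X_{t_3},X_{t_2},X_{t_4})$ composed with the Kronecker product of $\A_2^*\A_1$ and $\A_4^*\A_3$. Its modulus is thus at most
\[
\|\cum(X_{t_1},X_{t_3},X_{t_2},X_{t_4})\|_1\prod_i\|\A_i\|_\infty .
\]
Expand $a,b,c,d$ over times and lags. For fixed lags, these nuclear norms sum over the four times to $O(T)$, by (B6) and stationarity. The filters are summable and the normalising factor is $(2\pi T)^{-2}$, so $\kappa(a,b,c,d)=O(1/T)$.

Take $(a,b,c,d)=(\wt U_s,\wt U_k,\wt V_k,\wt V_s)$. The left side of \eqref{four} is then the mean Hilbert--Schmidt inner product of $\wt U_s\otimes\wt V_s$ and $\wt U_k\otimes\wt V_k$, and centring removes the second term on the right. The conjugate of $\wt V_k$ is the transform of the filtered series $\overline V$ at $-\nu_k$. Hence, by \eqref{cov}, the first and third terms are $O(T^{-2})$ unless $k\equiv\pm s\pmod T$. When $c_sc_k\ne0$, they are in any case $O(\tau)$, with $\tau=\tr\F_\omega^{UU}\tr\F_\omega^{VV}+B$. This follows from (A) and the inequality $\|\Cv_{ab}\|_1^2\le\E\|a\|^2\,\E\|b\|^2$. The first variance is therefore bounded by a multiple of
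\[
\tau\sum_{k\equiv\pm s}|c_sc_k|+\frac1T\Big(\sum_s|c_s|\Big)^2\lesssim\Big(\tau+\frac nT\Big)\sum_sc_s^2\le2\tau\sum_sc_s^2 .
\]
For the second variance, take $(a,b,c,d)=(\wt X_s,\wt X_s,\wt X_k,\wt X_k)$. Centring now removes the first term, and the others obey the same bounds with $\tau=O(1)$.
\end{proof}

\subsection{A Single Event for Signed Kernels}

\begin{lemma}\label{lem:uniform}
In the setting of Theorem~\ref{thm}, condition \eqref{pos} implies $\Prob[G_T]\to1$.
\end{lemma}

\begin{proof}
Let $\K_\omega=(\F_\omega+\zeta\I)^{-1}$. Cover the circle by $O(1/B)$ arcs $\{|\omega-\omega_0|\le B\}$, and fix one of them. We first dominate $\zeta\K_\omega$ on this arc by one operator.

The operator $\M=(\sum_hh^4\R_h^*\R_h)^{1/2}$ is the modulus of the column operator $(h^2\R_h)_h$, so its eigenvalues $\mu_1\ge\mu_2\ge\cdots$ have sum at most $\sum_hh^2\|\R_h\|_1<\infty$. On the arc, the Cauchy--Schwarz inequality gives
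\[
\|(\F_\omega-\F_{\omega_0})z\|\le\frac B{2\pi}\sum_h|h|\,\|\R_hz\|\le B\|\M z\| .
\]
Put $\N=(\zeta^2\I+B^2\M^2)^{1/2}$ and $\A=(\I+\F_{\omega_0}\N^{-2}\F_{\omega_0})^{-1/2}$. Completing the square shows that
\begin{equation}\label{ridge}
\|\A x\|^2=\min_z\big\{\|x-\F_{\omega_0}z\|^2+\|\N z\|^2\big\}.
\end{equation}
Decomposing $x=(x-\F_{\omega_0}z)+(\F_{\omega_0}-\F_\omega)z+\F_\omega z$, we get
\[
\|\zeta\K_\omega x\|\le\|x-\F_{\omega_0}z\|+B\|\M z\|+\zeta\|z\| .
\]
Thus $(\zeta\K_\omega)^2\preceq3\A^2$, and $\zeta\K_\omega\preceq\sqrt3\,\A$ because the square root preserves the order of positive operators. Next, \eqref{ridge} gives $\|\A\F_{\omega_0}z\|\le\min(\|\F_{\omega_0}z\|,\|\N z\|)$. By the min-max principle for singular values and \eqref{eff},
\[
\tr(\A\F_{\omega_0})\le\|\A\F_{\omega_0}\|_1\le\sum_j\min(\lambda_j^{\omega_0},\zeta+B\mu_j)\lesssim\theta .
\]

We now use the dyadic argument of Rademacher and Menshov. List in order the $O(n)$ Fourier frequencies within $2B$ of $\omega_0$, and let $Z_1,Z_2,\dots$ be the corresponding centred periodograms of the filtered series $\A^{1/2}X_t$. Lemma~\ref{lem:moments}(C) gives $\E\|\sum_{s\in I}Z_s\|_2^2\lesssim(\theta^2+B)|I|$ for any set $I$ of indices. Every initial segment is a disjoint union of $O(\log n)$ dyadic blocks, and the lengths of all dyadic blocks add up to $O(n\log n)$. Hence
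\[
\E\max_k\Big\|\sum_{s\le k}Z_s\Big\|_2^2\lesssim(\theta^2+B)\,n\log^2n .
\]
The sequence $s\mapsto w_s(\omega)$ has maximum and total variation $O(1/n)$. Summing by parts, using $\zeta\K_\omega\preceq\sqrt3\,\A$, and adding over the arcs, we find
\[
\E\sup_\omega\big\|\K_\omega^{1/2}(\wh\F_\omega-\E\wh\F_\omega)\K_\omega^{1/2}\big\|_2^2
\lesssim\frac{(\theta^2+B)\log^2n}{nB\zeta^2}=\Big(\frac{J^2}{nB}+\frac1{n\zeta^2}\Big)\log^2n .
\]
The two fractions on the right are negative powers of $T$, by \eqref{pos} and \eqref{range}. By Lemma~\ref{lem:moments}(B), replacing $\E\wh\F_\omega$ with $\F_\omega$ changes the norm by $O(1/(n\zeta))=o(1)$. With probability tending to one, we therefore have $\wh\F_\omega+\zeta\I\succeq\frac12(\F_\omega+\zeta\I)$ for all $\omega$, and this implies $G_T$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop}}

\begin{proof}[Proof of (A)]
Here $r_T=o(\zeta^2)$. Since $\Q_\omega$ is continuous and not identically zero, there are an interval $I$ and a constant $c>0$ such that $\|\Sc_1\|_2\ge\zeta\|\Q_\omega\|_2/(\|\F_\omega\|_\infty+\zeta)\ge2c\zeta$ on $I$. By \eqref{identity} and the bounds for $\Sc_2$, $\Sc_3$ and $\Prob[G^c_{\omega,T}]$, the probability that $\|\wh\Q_\omega-\Q_\omega\|_2<c\zeta$ tends to zero uniformly on $I$. By Fubini's theorem, the measure of the set of such $\omega\in I$ tends to zero in probability. Hence $\Prob[L_T\ge c^2\zeta^2|I|/(4\pi)]\to1$.
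\end{proof}

\begin{proof}[Proof of (B)]
We construct a series that has the moments of Gaussian white noise up to order four, but whose periodogram has occasional peaks. The use of independent blocks and a random shift to hide dependence from low order moments is borrowed from counterexamples to the central limit theorem; see \citet{BP09}.

Choose $\eta,c_0>0$ so that $W\le-c_0$ on an interval of length $4\eta$, and let $K\ge16$ be a constant to be fixed later. For a large power of two $\ell$, let $T=\lceil\ell^{\alpha+2\beta}\rceil$, and let $d\sim\eta n$ be an even integer. Then $\zeta\le\ell^{-\alpha}$, and $\ell^2/d\lesssim1/(n\zeta^2)\to0$.

\medskip\noindent\emph{A matrix with Gaussian moments.}
Let $Z$ be a real $d\times\ell$ matrix whose law is invariant under left and right orthogonal transformations, with squared singular values $\rho^2u_1,\dots,\rho^2u_\ell$. Here $\rho^2\sim\chi^2_{d\ell}$ is independent of $u$. With probability
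\[
q=\frac{\ell^2(\ell+2)}{K^2(d\ell+2)}\to0
\]
the matrix is \emph{peaked}, meaning that $u_i=(1-K/\ell)/\ell+(K/\ell)\delta_{i1}$. Otherwise $u_i=1/\ell$ for all $i$. Then $\tr Z^*Z\sim\chi^2_{d\ell}$, and
\[
\E\tr\big[(Z^*Z)^2\big]=d\ell(d\ell+2)\Big\{\frac1\ell+q\frac{K^2}{\ell^2}\Big(1-\frac1\ell\Big)\Big\}=d\ell(d+\ell+1).
\]
A standard Gaussian matrix $\Gamma$ has the same two properties. Averaging a polynomial of degree at most four over both orthogonal groups gives a symmetric polynomial in the singular values that is even in each of them. This is a linear combination of $1$, $\tr Z^*Z$, $(\tr Z^*Z)^2$ and $\tr[(Z^*Z)^2]$. So $Z$ and $\Gamma$ have the same moments up to order four.

Take $\Gamma$ independent of $Z$, and put $Z'=(Z+\Gamma)/\sqrt2$. We have $\rho^2/(d\ell)\to1$ in probability, and $\E\|\Gamma^*\Gamma/d-\I\|_2^2=\ell(\ell+1)/d\to0$. Hence, with conditional probability tending to one in each case,
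\begin{equation}\label{peak}
\|Z'\|_\infty^2\ge Kd/4\ \text{ if $Z$ is peaked},\qquad\|Z'\|_\infty^2\le3d\ \text{ otherwise}.
\end{equation}

\noindent\emph{The series.}
Divide the Fourier frequencies in $(0,\pi)$ into bands of $d/2$ consecutive ones, leaving fewer than $d/2$ over. Each band corresponds to $d$ vectors of the real orthonormal Fourier basis of $\mathbb R^T$. Let $\xi$ be the $T\times\ell$ matrix whose coefficients on the bands are independent copies of $Z$, and whose remaining coefficients are independent $N(0,1)$. A cyclic shift of the rows rotates each sine--cosine pair, and so preserves the law of $\xi$.

With an independent standard Gaussian $T\times\ell$ matrix $g$, stack $(\xi+g)/\sqrt2$ above $(\xi-g)/\sqrt2$. Concatenate independent copies of this block, and shift time by a uniform element of $\{0,\dots,2T-1\}$. The resulting $\mathbb R^\ell$-valued series is strictly stationary, and has the moments of standard Gaussian white noise up to order four. With probability at least $1/2$, the times $0,\dots,T-1$ lie in a single block. Given this, the observed stretch has the law of $(\xi+g)/\sqrt2$, so its coefficients on the bands are independent copies of $Z'$.

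Use $\ell^{-\alpha/2}$ times this series as the coordinates of $X_t$ along the cosine basis functions $e_{\ell+1},\dots,e_{2\ell}$, independently for all large powers of two $\ell$. Let the finitely many remaining coordinates be independent Gaussian white noises. Take $Y_t=\B_0X_t$, with $\B_0=\sum_j2^{-j}e_j\otimes e_j$ and $\epsilon_t=0$. Then $\R_t=0$ for $t\ne0$, all fourth cumulants vanish, $\varphi_j^\omega=e_j$ and $\lambda_j^\omega\asymp j^{-\alpha}$. Every assumption holds, including (B2) and (B3).

\medskip\noindent\emph{The loss.}
Fix $\ell$ and its sample size $T$, and condition on the single block event. Choose $\asymp1/B$ frequencies $\omega_i$ whose smoothing windows are covered by disjoint families of $O(1)$ bands, each family containing a designated band on which $w_s(\omega_i)\le-2\pi c_0/n$. Let $E_i$ be the event that the designated band is the only peaked one in its family, and that \eqref{peak} holds throughout the family. The $E_i$ are independent, with probabilities asymptotic to $q$. Since \eqref{pos} fails, $q/B\asymp J^2/(nB)\ge1$. Thus some $E_i$ occurs with probability bounded away from zero.

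Identify $v\in\mathbb R^\ell$ with $\sum_jv_je_{\ell+j}$. The sum of $|\langle\wt X_s,v\rangle|^2$ over a band with coefficients $Z'$ equals $\ell^{-\alpha}\|Z'v\|^2/(4\pi)$. On $E_i$, let $v$ be a leading unit right singular vector for the designated band. Then
\[
\langle\wh\F_{\omega_i}v,v\rangle\le\ell^{-\alpha}(C-cK),
\]
where $C,c>0$ depend only on $W$, $\eta$ and $c_0$. Fix $K$ so large that $C-cK<-1$. Then $\wh\F_{\omega_i}$ has an eigenvalue below $-\zeta$.

On the other hand, $\wh\F_0\succeq-\frac12\zeta\I$ with probability tending to one, by Theorem~\ref{thm}(A). The map $\omega\mapsto\wh\F_\omega$ is Lipschitz, so when both events occur there are $\omega^*$ and $x\ne0$ with $(\wh\F_{\omega^*}+\zeta\I)x=0$. Wherever $\wh\Q_\omega$ is defined,
\[
(\wh\Q_\omega-\B_0)(\wh\F_\omega-\wh\F_{\omega^*})x=(\wh\Q_\omega-\B_0)(\wh\F_\omega+\zeta\I)x=-\zeta\B_0x\ne0 .
\]
Hence $\|\wh\Q_\omega-\Q_\omega\|_2$ is at least a positive multiple of $1/|\omega-\omega^*|$, and $L_T=\infty$.
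\end{proof}

\end{document}
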